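# Finite-energy pilot wave bound states with half-integer angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Shinbrot has reported a solution of a periodically driven Klein-Gordon equation that carries half-integer orbital angular momentum. That solution is two-dimensional, double-valued and of infinite energy, and it requires a complex oscillating mass. We show that these restrictions disappear when the same rotating wave drives a damped field parametrically. With a constant real mass, local cubic feedback, and a drive of odd winding number $k$, every bound state in two or three dimensions satisfies $L=(k/2)Q$, where $L$ is orbital angular momentum and $Q$ is charge. We give a closed-form solution of the linear problem. For the nonlinear problem we prove that smooth, single-valued, exponentially localized states with $Q>0$ exist at almost all parameters for which the vacuum is unstable, and that every sufficiently strong drive makes it unstable. For slow driving near threshold, we construct such states that are stable.

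**Lead paragraph:**

**A bouncing droplet rides on waves that are driven parametrically and damped by viscosity. We give a spinless relativistic field these same two ingredients and let the drive rotate. The field then binds to the drive, and an odd winding number forces its angular momentum per unit charge to be a half-integer. No branch cut or adjustment of the mass is needed, and in a suitable range of parameters the state recovers from any small disturbance.**

## 1: Introduction

Droplets bouncing on a vibrated bath form bound states through the waves that they emit [1,2], and the resemblance to de Broglie's pilot waves has prompted studies of driven Klein-Gordon fields [3,4]. Shinbrot [3] considered the rotating potential

$$H_I=P\,e^{i(k\theta-\omega t)}\tag{1}$$

and found an exact solution with profile $r^{-1/2}e^{\pm i\theta/2}$, and so with angular momentum $\pm\hbar/2$. The solution requires $k=0$ and a complex mass chosen to cancel a residual. It lives on a double cover of the plane, and its gradient energy diverges at each center, even in the normalizable multipoles. Nonlinear feedback and three dimensions were left open, and stability was not examined.

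The difficulty lies in the coupling. The potential (1) can only raise frequencies, so the lowest harmonic in the ansatz of Ref. [3] does not feel it. At constant mass that harmonic obeys Bessel's equation, which has no normalizable solution of finite energy.

Half-integers arise in several related settings. They label states in a billiard with a baffle [5], and they occur when orbital rotation is combined with an internal rotation, as in Jahn-Teller molecules, vortex cores and structured light [6–9]. The usual spinning Q-balls, by contrast, have integer $L/Q$ [10]. The closest work is in optics. A parametric pump is known to share its angular momentum between two photons [11], and pumps of odd winding produce rotating domain walls in simulations [12]. Huang *et al.* [13] computed vortex solitons of a damped Schrödinger equation with localized parametric gain. They took an even winding number, since a stationary vortex must carry half of it.

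In this paper we take the winding number to be odd, so that no such vortex is available. We let the wave (1) act on the conjugate field, as it does in Refs. [11–13]. With $\hbar=c=1$,

$$\varphi_{tt}+2\gamma\varphi_t-\Delta\varphi+m^2\varphi+g|\varphi|^2\varphi=h\,W e^{-i\omega t}\,\bar\varphi,\qquad W=Pe^{ik\theta}.\tag{2}$$

Here $\varphi$ is a single-valued complex field on $\mathbb R^2$ or $\mathbb R^3$, $k$ is odd, and $m,\gamma,\omega,h$ are positive constants. The profile $P$ is real and independent of $\theta$. Except in Section 2, $g>0$ and $W$ is smooth and compactly supported, with $\max|P|=1$. The drive derives from the real energy density $-h\,\mathrm{Re}(H_I\bar\varphi^2)$, and the cubic term provides the feedback.

Writing $\langle f_1,f_2\rangle=\int\bar f_1f_2$, the usual Klein-Gordon charge and orbital angular momentum are

$$Q=2\,\mathrm{Im}\langle\varphi_t,\varphi\rangle,\qquad L=2\,\mathrm{Im}\langle\varphi_t,-i\partial_\theta\varphi\rangle .\tag{3}$$

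Thus $L/Q$ is the expected angular momentum of the normalized state. By a *bound state* we mean a nonzero solution, defined for all real $t$, with $(\varphi,\varphi_t)$ bounded in $H^1\times L^2$. We abbreviate

$$\nu=\omega/2,\qquad A=-\Delta+m^2,\qquad J=-i\partial_\theta-k/2 .$$

All eigenvalues of $J$ are half-integers, so $\|Ju\|\ge\|u\|/2$.

We proceed in two stages. First we omit feedback and solve the problem exactly for a ring-shaped drive. We then restore feedback and show that $L=kQ/2$ is unavoidable, that bound states with $Q>0$ exist, and that some of them are stable. The angular momentum balance is a field-theoretic form of the bookkeeping in Ref. [11]. To our knowledge, the exact solution and the existence and stability results are new.

## 2: Klein-Gordon solution for a ring-shaped drive

We work in the plane, with $g=0$ and $P=\delta(r-R)$. The drive couples two waves whose windings add to $k$ and whose frequencies add to $\omega$, so we try

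$$\varphi=\sum_{n=1,2}c_nG_n(r)e^{i(\ell_n\theta-\omega_nt)},\qquad \ell_1+\ell_2=k,\quad \omega_1+\omega_2=\omega,\tag{4}$$

with integer $\ell_n$ and $\omega_n\ge0$. Let $\kappa_n^2=m^2-\omega_n^2-2i\gamma\omega_n$, with $\mathrm{Re}\,\kappa_n>0$, and set

$$G_n(r)=R\,I_{|\ell_n|}(\kappa_nr_<)\,K_{|\ell_n|}(\kappa_nr_>),\tag{5}$$

where $r_<$ and $r_>$ are the lesser and greater of $r$ and $R$. The Bessel Wronskian gives

$$-G_n''-\frac{G_n'}{r}+\Big(\frac{\ell_n^2}{r^2}+\kappa_n^2\Big)G_n=\delta(r-R).$$

Writing $\Gamma_n=G_n(R)$, Eq. (2) reduces to

$$c_1=h\,\bar c_2\bar\Gamma_2,\qquad c_2=h\,\bar c_1\bar\Gamma_1 .\tag{6}$$

These conditions require $\Gamma_1$ and $\Gamma_2$ to have the same phase. To see that this can be arranged, multiply the radial equation by $r\bar G_n$ and integrate. The imaginary part is

$$R\,\mathrm{Im}\,\Gamma_n=2\gamma\omega_n\int_0^\infty|G_n|^2r\,dr .\tag{7}$$

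Hence $0<\arg\Gamma_n<\pi$ when $\omega_n>0$, while $\Gamma_n>0$ when $\omega_n=0$. As $\omega_1$ runs from $0$ to $\omega$, the difference $\arg\Gamma_1-\arg\Gamma_2$ changes sign. At some intermediate frequency the two phases therefore share a value $\beta\in(0,\pi)$, and Eq. (6) is solved by

$$h=|\Gamma_1\Gamma_2|^{-1/2},\qquad c_n=|\Gamma_n|^{-1/2}e^{-i\beta/2}.\tag{8}$$

Since $k$ is odd, $\ell_1\ne\ell_2$, and the two waves contribute separately to $Q$ and $L$. By Eq. (7), their charges are

$$Q_n=4\pi\omega_n|c_n|^2\int_0^\infty|G_n|^2r\,dr=\frac{2\pi R}{\gamma}\sin\beta .\tag{9}$$

The charges are equal, so $L=\ell_1Q_1+\ell_2Q_2=kQ/2$.

**Result 1.** *For every $m,\gamma,\omega,R>0$ and all integers $\ell_1,\ell_2$ with odd sum $k$, Eqs. (4), (5) and (8) give an exact solution of the linear problem. It is continuous, single-valued, exponentially localized and of finite energy, and it has $Q>0$ and $L/Q=k/2$.*

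Multiplying by a real constant normalizes the state to $Q=1$. The choice $(\ell_1,\ell_2)=(1,0)$ then has $L=\hbar/2$.

## 3: Angular momentum in the presence of feedback

We now return to $g>0$ and smooth $W$. In two and three dimensions the cubic term is a smooth map from $H^1$ to $L^2$, so Eq. (2) is locally well posed in $H^1\times L^2$. Identities derived below for smooth solutions extend to finite-energy solutions by approximation.

Define $\psi=\varphi_t+\gamma\varphi$ and

$$\mathcal E=|\psi|^2+|\nabla\varphi|^2+(m^2+\gamma^2)|\varphi|^2+\tfrac g2|\varphi|^4 .$$

Multiplying Eq. (2) by $2\bar\psi$ and taking real parts gives

$$\partial_t\mathcal E+2\gamma\big(|\varphi_t|^2+|\nabla\varphi|^2+m^2|\varphi|^2+g|\varphi|^4\big)=2\nabla\!\cdot\mathrm{Re}(\bar\psi\nabla\varphi)+2h\,\mathrm{Re}(\bar\psi H_I\bar\varphi).\tag{10}$$

The second term on the left is at least $4\varepsilon\mathcal E$, for some $\varepsilon>0$ depending only on $m$ and $\gamma$. We integrate against a bounded weight $\rho>0$ with $|\nabla\rho|\le\varepsilon\rho$. The divergence contributes at most $\varepsilon\int\rho\mathcal E$, and the drive term is at most

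$$\varepsilon\mathcal E+\frac{h^2P^2}{\varepsilon}|\varphi|^2\le2\varepsilon\mathcal E+\frac{h^4P^4}{2g\varepsilon^3}.$$

Therefore

$$\frac{d}{dt}\int\rho\,\mathcal E+\varepsilon\int\rho\,\mathcal E\le\frac{h^4}{2g\varepsilon^3}\int\rho P^4 .\tag{11}$$

With $\rho=1$, this shows that all solutions exist and remain bounded for $t\ge0$. With $\rho=\min(1+\varepsilon|x|,n)$ and $n\to\infty$, it shows that a finite moment $\int|x|\mathcal E$ remains bounded. For a bound state, we take $\rho=\min(e^{\varepsilon|x|},n)$, integrate from $t=-\infty$, and let $n\to\infty$:

$$\sup_t\int e^{\varepsilon|x|}\mathcal E\le\frac{h^4}{2g\varepsilon^4}\int e^{\varepsilon|x|}P^4 .\tag{12}$$

Next, let $\chi$ be a smooth radial cutoff equal to one for $|x|\le R$, vanishing for $|x|\ge2R$, and with $|\nabla\chi|\le C/R$. Put $\Lambda_\chi=2\,\mathrm{Im}\langle\varphi_t,\chi J\varphi\rangle$. When we differentiate $\Lambda_\chi$ using Eq. (2), the mass, feedback and drive terms are all angular derivatives, because

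$$\mathrm{Re}(\bar\varphi\,iJ\varphi)=\tfrac12\partial_\theta|\varphi|^2,\qquad \bar W\varphi\,iJ\varphi=\tfrac12\partial_\theta(\bar W\varphi^2).$$

They integrate to zero. After an integration by parts, the Laplacian gives one more angular derivative, $\chi\,\partial_\theta|\nabla\varphi|^2$, and a flux. What remains is

$$\dot\Lambda_\chi+2\gamma\Lambda_\chi=2\,\mathrm{Re}\int(\nabla\chi\cdot\nabla\bar\varphi)\,iJ\varphi .$$

For $R\ge1$ the right side is bounded by $C\int_{|x|>R}\mathcal E$. If the moment is finite, we may let $R\to\infty$ and obtain

$$\Big(L-\frac k2Q\Big)(t)=e^{-2\gamma t}\Big(L-\frac k2Q\Big)(0).\tag{13}$$

For a bound state, Eq. (12) keeps the left side bounded as $t\to-\infty$. It must therefore vanish.

**Result 2.** *In two and three dimensions, every bound state of Eq. (2) is exponentially localized and satisfies $L=kQ/2$ at all times. Every solution with finite energy and finite moment approaches this relation according to Eq. (13).*

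No ansatz was used, so the result also covers any quasiperiodic or chaotic bound states.

## 4: Instability of the vacuum

Result 2 constrains bound states but does not supply any. To find them, we first ask when the drive destabilizes $\varphi=0$. In the variables $u=e^{i\nu t}\varphi$ and $v=e^{i\nu t}\varphi_t$, Eq. (2) is autonomous:

$$u_t=i\nu u+v,\qquad v_t=(i\nu-2\gamma)v-Au-g|u|^2u+hW\bar u .\tag{14}$$

Linearizing and substituting $u=ae^{(\sigma-\gamma)t}+\bar be^{(\bar\sigma-\gamma)t}$ gives $M(\sigma)x=0$, where $x=(a,b)$ and

$$M=M_0-hB,\qquad M_0=A-\gamma^2+(\sigma-i\nu\Sigma)^2,\qquad \Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad B=\begin{pmatrix}0&W\\\bar W&0\end{pmatrix}.\tag{15}$$

We call $\sigma$ a *root* if $M(\sigma)$ has a nonzero null vector in $H^2$. The vacuum is *unstable* if some root has $\mathrm{Re}\,\sigma>\gamma$, and *marginal* if some root has $\mathrm{Re}\,\sigma=\gamma$.

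In the half-plane $\mathrm{Re}\,\sigma>\sqrt{\max(0,\gamma^2-m^2)}$, the operator $M_0$ is invertible. Moreover $BM_0^{-1}$ is compact, and it is small for large real $\sigma$. By the analytic Fredholm theorem, the roots there are isolated and $M$ is invertible away from them. The roots depend on $m$ and $\gamma$ only through $m^2-\gamma^2$. Along each curve $m^2-\gamma^2=\text{const}$, only countably many points are therefore marginal.

We will also use the identity

$$\mathrm{Im}\langle x,Mx\rangle=2\,\mathrm{Re}\,\sigma\,\langle x,(\mathrm{Im}\,\sigma-\nu\Sigma)x\rangle .\tag{16}$$

It confines the roots to $|\mathrm{Im}\,\sigma|\le\nu$, and gives $\|M^{-1}\|\le1/(2\,\mathrm{Re}\,\sigma)$ on the lines $|\mathrm{Im}\,\sigma|=\nu+1$.

To prove instability at large $h$, we construct an approximate root and show that it forces a true one, following the strategy of Tang and Zworski [14]. Constants in the rest of this section do not depend on $h$.

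For large $h$, the self-adjoint operator $A-hB$ has a lowest eigenvalue $-h+E_h$, with $0<E_h=o(h)$. To see this, use trial functions $(a,\bar Wa/|W|)$ supported where $|P|$ is close to one. The normalized eigenvector $x$ satisfies $Ax+h(1-B)x=E_hx$. Since $0\le1-B\le2$, we have $\|(1-B)x\|^2\le2E_h/h$, and so $\|Ax\|=o(h)$.

Choose $\sigma_h>0$ with $\sigma_h^2=h-E_h+\gamma^2-\nu^2$, and let $U=(\sigma_h+i\nu\Sigma)/\sqrt{\sigma_h^2+\nu^2}$. This matrix is unitary and satisfies $UBU=B$. Direct multiplication gives

$$UM(\sigma_h)Ux=(U^2-1)(A-\gamma^2)x .$$

Because $\|U^2-1\|=O(1/\sigma_h)$, it follows that

$$\|M(\sigma_h)Ux\|=o(\sigma_h).\tag{17}$$

Now suppose that the vacuum fails to be unstable along a sequence $h\to\infty$. Then $M^{-1}$ is analytic for $\mathrm{Re}\,\sigma>\gamma$. The kernels of $M_0^{-1}$ are $K_0(\kappa|x|)/2\pi$ in the plane and $e^{-\kappa|x|}/4\pi|x|$ in space, with $\kappa^2=m^2-\gamma^2+(\sigma\mp i\nu)^2$. Fix $\sigma_1>\gamma$ so large that $\mathrm{Re}\,\kappa\ge\mathrm{Re}\,\sigma/2\ge1$ whenever $\mathrm{Re}\,\sigma>\sigma_1$. In that half-plane, the Hilbert-Schmidt norm of $K=hBM_0^{-1}$ satisfies

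$$\|K\|_{HS}^2\le Ch^2/\mathrm{Re}\,\sigma .$$

The regularized determinant $D=\det_2(1-K)$ is analytic and nonzero there. It obeys Carleman's inequalities [15],

$$|D|\le e^{\|K\|_{HS}^2/2},\qquad |D|\,\|(1-K)^{-1}\|\le e^{(1+\|K\|_{HS}^2)/2}.$$

Thus $Ch^2-\log|D|$ is a positive harmonic function, for a suitable $C$. At a real point $\sigma$ of order $h^2$ we have $\|K\|_{HS}\le1/2$, so $|\log|D||\le1$ and the function is $O(h^2)$. Harnack's inequality for the half-plane then makes it $O(h^4)$ on the segment $\mathrm{Re}\,\sigma=\sigma_1+1$, $|\mathrm{Im}\,\sigma|\le\nu+1$. By the second Carleman inequality, $\log\|M^{-1}\|\le Ch^4$ on this segment.

Consider the half-strip to the right of the segment. The subharmonic function $\log\|\sigma M^{-1}\|$ is at most $C$ on its horizontal edges, by Eq. (16), and tends to $-\infty$ at infinity. With $\eta=1/(\nu+1)$, the maximum principle gives

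$$\log\|\sigma M^{-1}(\sigma)\|\le C+Ch^4e^{-\eta\,\mathrm{Re}\,\sigma}\cos(\eta\,\mathrm{Im}\,\sigma).$$

At $\sigma_h\sim\sqrt h$ the right side stays bounded, which contradicts Eq. (17).

**Result 3.** *For every $P,k,m,\gamma$ and $\omega$, the vacuum is unstable for all sufficiently large $h$. For fixed $P,k,\omega$ and $h$, it is marginal only on a set of $(m,\gamma)$ of measure zero.*

## 5: Nonlinear bound states

Assume now that the vacuum is unstable and not marginal. Eq. (14) commutes with the circle of transformations

$$R_\alpha=e^{i\alpha J},\qquad (R_\alpha u)(\theta)=e^{-ik\alpha/2}u(\theta+\alpha),\qquad \alpha\in\mathbb R/4\pi\mathbb Z .$$

Since $k$ is odd, only zero is fixed by the whole circle. We seek a solution that moves along a symmetry orbit,

$$\varphi=e^{-i(\nu-k\Omega/2)t}\,u(r,\theta-\Omega t,z),\tag{18}$$

where $\Omega$ is an unknown real rotation rate and $z$ is absent in the plane. With $T=\nu+\Omega J$, we have $\varphi=e^{-iTt}u$, and the profile must satisfy

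$$(A-T^2-2i\gamma T)u+g|u|^2u=hW\bar u .\tag{19}$$

This equation is not elliptic where $|\Omega|r>1$. We will solve a truncated problem by a topological count and then remove the truncation.

Choose increasing finite-dimensional complex spaces $X_N\subset C_c^\infty$ whose union is dense in $H^1$. Take each to be closed under conjugation and spanned by eigenfunctions of $J$. Projecting Eq. (14) onto $X_N\times X_N$ gives an ordinary differential equation with the same symmetry. It also obeys Eq. (11) with $\rho=1$.

**The truncated vacuum.** We first check that, for large $N$, the truncated vacuum is unstable and not marginal. Let $\mathcal K$ be a compact subset of $\mathrm{Re}\,\sigma\ge\gamma$ containing no root. We claim that for large $N$,

$$\|x\|_{H^1}\le C\sup\{|\langle y,M(\sigma)x\rangle|:\ y\in X_N^2,\ \|y\|_{H^1}=1\},\qquad x\in X_N^2,\ \sigma\in\mathcal K .\tag{20}$$

Each diagonal entry of $M_0$ has the form $A+s(s+2\gamma)$ with $\mathrm{Re}\,s\ge0$. The number $s(s+2\gamma)$ is never real and negative, so $|\langle a,(A+s(s+2\gamma))a\rangle|\ge c\|a\|_{H^1}^2$ uniformly on $\mathcal K$. If Eq. (20) failed along unit vectors $x_N$, testing each component against itself would keep $\int|P||x_N|^2$ away from zero. By Rellich's theorem, a weak limit would be a nonzero null vector at a point of $\mathcal K$. This proves the claim.

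Applied to the segment $\mathrm{Re}\,\sigma=\gamma$, $|\mathrm{Im}\,\sigma|\le\nu$, and combined with Eq. (16), the claim excludes marginal truncated roots. Now apply it to a small circle about an unstable root. If no truncated root lay inside for arbitrarily large $N$, the maximum principle for the inverse matrix would extend Eq. (20) to the center. That is impossible, since the null vector there can be approximated from $X_N^2$.

The origin of the truncated system is therefore hyperbolic. Its unstable subspace is invariant under the circle and has no nonzero fixed vector, so it has real dimension $2n$ with $n\ge1$.

**The count.** We use the fixed point index [16], in the spirit of Fuller's count of periodic orbits [17]. Let $Y$ be the space of symmetry orbits in $X_N\times X_N$. It is a triangulable cone whose vertex is the origin. Let $f_t$ be the flow induced on $Y$. A rest point other than the vertex is a nonzero truncated solution of the form (18). Suppose that there is none.

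Fixed points of $f_t$, for $t>0$, lie on bounded complete trajectories. By Eq. (11), they remain in one bounded set as the drive is reduced from $h$ to zero. At zero drive the only fixed point is the attracting vertex. By homotopy invariance, the total index of $f_t$ is 1.

For small $t$, the vertex is the only fixed point. Otherwise, other fixed points with $t\to0$ would accumulate at a rest point, which must be the vertex. Their entire trajectories would then shrink to the origin, and hyperbolicity forbids this.

To compute the index of the vertex, we deform the vector field to its linear part, and then to $+1$ on the unstable subspace and $-1$ on the stable one. Both deformations preserve symmetry and hyperbolicity. Collapsing the stable directions leaves a radial expansion of the cone over a weighted projective space of complex dimension $n-1$. That space has Euler characteristic $n$ [18].

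On the part of this cone with radius $s\le1$, the map $s\mapsto\min(2s,1)$ has Lefschetz number 1. Its fixed points are the vertex and the base $s=1$. Near the base the map is a retraction, so the base contributes $n$. The vertex therefore has index $1-n\ne1$, a contradiction. Hence the truncation of Eq. (19) has a solution $(u_N,\Omega_N)$ with $u_N\ne0$.

**Removing the truncation.** We drop the subscript and pair the equation with $iJu\in X_N$. As in Section 3, only the damping contributes to the real part. We also pair the equation with $u$. The results are

$$\langle Ju,Tu\rangle=0,\qquad \langle u,Au\rangle+g\|u\|_4^4-\|Tu\|^2-2i\gamma\langle u,Tu\rangle=h\int W\bar u^2 .\tag{21}$$

The first identity gives $\Omega=-\nu\langle u,Ju\rangle/\|Ju\|^2$, so $|\Omega|\le2\nu$. It also gives $\|Tu\|^2=\nu\langle u,Tu\rangle$. The imaginary part of the second identity then bounds $\|Tu\|^2$, and its real part bounds the remaining terms:

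$$\|Tu\|^2\le\frac{\nu h}{2\gamma}\int|P||u|^2,\qquad \langle u,Au\rangle+g\|u\|_4^4\le h\Big(1+\frac{\nu}{2\gamma}\Big)\int|P||u|^2 .\tag{22}$$

Since $\int|P||u|^2\le\|P\|\,\|u\|_4^2$, both $\|u_N\|_{H^1}$ and $\|T_Nu_N\|$ are bounded. Along a subsequence, $\Omega_N\to\Omega$ and $u_N\to u$ weakly in $H^1$ and strongly in $L^4_{\rm loc}$. Testing against each fixed $X_N$ shows that $u$ solves Eq. (19), with $Tu\in L^2$. Thus Eq. (18) is a finite-energy solution of Eq. (2).

The limit is not zero. If it were, Eq. (22) would give $u_N\to0$ in $H^1$. The same inequality would give $u_N/\|u_N\|_{H^1}$ a nonzero weak limit $w$, which solves Eq. (19) with $g=0$. Let $w_j$ be the component of $w$ on which $J=j$. For some $j$, the pair $(w_j,\overline{w_{-j}})$ is a nonzero null vector of $M(\gamma-i\Omega j)$. The vacuum would then be marginal, contrary to our assumption.

**Charge and regularity.** For any bound state of the form (18), $Q=2\langle u,Tu\rangle$, and Result 2 states that $\langle Ju,Tu\rangle=0$. Consequently

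$$Q=\frac2\nu\|Tu\|^2 .\tag{23}$$

If $Tu$ vanished, $u$ would be a single angular harmonic. Then $\int W\bar u^2=0$, because $k$ is odd, and Eq. (21) would force $u=0$. So $Q>0$.

Finally, Eq. (10) with $g=h=0$ shows that the free damped evolution decays exponentially. By Duhamel's formula, a bounded complete solution with source $F$ satisfies

$$\sup_t\|\varphi\|_{H^{s+1}}\le C\sup_t\|F\|_{H^s}.$$

We apply this with $s=0$ to a spatial difference quotient $w$ of $\varphi$. Since $|\varphi(t)|$ is a rotation of $|u|$, we can split $|\varphi|^2$, uniformly in $t$, into a bounded part and a part of $L^3$ norm less than any given $\delta$. Sobolev's inequality gives

$$\sup_t\|w\|_{H^1}\le C_\delta+C\delta\sup_t\|w\|_{H^1}.$$

Taking $\delta$ small shows that $u\in H^2$. Because $H^s$ is an algebra for $s\ge2$, iteration puts $u$ in every $H^s$. Interpolating with Eq. (12) shows that all of its derivatives decay exponentially.

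**Result 4.** *Let $k$ be odd, in two or three dimensions. Whenever the vacuum is unstable and not marginal, Eq. (2) has a smooth, single-valued, exponentially localized bound state of the form (18), with $|\Omega|\le\omega$, $Q>0$ and $L/Q=k/2$.*

## 6: Stability

To show that such states can be stable, we take $P\ge0$ and begin at $\nu=0$. By reflection we may assume $k>0$. Steady states solve $Au-hW\bar u+g|u|^2u=0$, and the linear threshold $h_0$ is given by

$$\frac1{h_0}=\max_{u\ne0}\frac{\mathrm{Re}\int W\bar u^2}{\langle u,Au\rangle}.\tag{24}$$

The maximum is attained, by Rellich's theorem. Both quadratic forms split into blocks $u=ae^{i\ell\theta}+\bar be^{i(k-\ell)\theta}$, with $\ell>k/2$ and $a,b$ independent of $\theta$. In each block the quotient is

$$\frac{2\,\mathrm{Re}\int P\bar ab}{q_\ell(a)+q_{k-\ell}(b)},\qquad q_\ell(a)=\int|\nabla a|^2+\Big(m^2+\frac{\ell^2}{r^2}\Big)|a|^2 .$$

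We require that *only one block attain the maximum*. For $k=1$ this holds for every $P\ge0$, because any block with $\ell>k$ has strictly larger centrifugal terms than the block $\ell=k$.

The requirement can also be met for every odd $k$. If $P$ vanishes for $r>R_0$, each block with $\ell\ne k$ has quotient at most $R_0^2$. In the plane, the maximum in the block $\ell=k$ diverges as $m\to0$: take $b=1$ on the support of $P$ with a logarithmic cutoff, so that $q_0(b)\to0$, and rescale $a$. A sufficiently long column of the same cross section gives the same conclusion in space.

In the maximizing block, $(|a|,|b|)$ is a maximizer whenever $(a,b)$ is. By the strong maximum principle, both moduli are positive for $r>0$. The maximizers form a complex vector space, together with zero. If it had dimension two or more, some nonzero member would have $a=0$ at a chosen point. The null space at threshold therefore consists of

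$$c\,ae^{i\ell\theta}+\bar c\,be^{i(k-\ell)\theta},\qquad c\in\mathbb C,$$

with fixed positive $a$ and $b$. Under the symmetry $u(\theta)\mapsto\bar u(-\theta)$, real $c$ gives an even function and imaginary $c$ an odd one.

Let $u_0$ be the even null vector of unit $L^2$ norm, and put $p=\mathrm{Re}\int W\bar u_0^2>0$. Among even functions the null space is one-dimensional, and $p\ne0$ is the transversality condition of the Crandall-Rabinowitz theorem [19]. That theorem gives a branch of steady states

$$u_s=su_0+O(s^3),\qquad h=h_0+\frac{g\|u_0\|_4^4}{p}s^2+O(s^4),\tag{25}$$

where the coefficient of $s^2$ follows by pairing the equation with $u_0$. These states are smooth and exponentially localized, by the arguments of Sections 3 and 5.

Small disturbances of $u_s$ obey $w_{tt}+2\gamma w_t+\mathcal Lw=0$, where

$$\mathcal Lw=Aw-hW\bar w+g(2|u_s|^2w+u_s^2\bar w)$$

is self-adjoint in the real inner product. For small $s$, it has two eigenvalues near zero, and the rest of its spectrum is positive and bounded away from zero. The odd eigenvalue is exactly zero, with eigenvector $iJu_s$. The even one is

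$$-(h-h_0)p+3gs^2\|u_0\|_4^4+O(s^4)=2gs^2\|u_0\|_4^4+O(s^4)>0 .$$

On the orthogonal complement of $iJu_s$, the multiplier used in Eq. (10) therefore gives exponential decay. Along $iJu_s$, the two solutions are $1$ and $e^{-2\gamma t}$. The smooth circle $\{(R_\alpha u_s,0)\}$ is thus normally hyperbolic, with no unstable direction.

We now use the persistence theorem of Bates, Lu and Zeng [20]. A compact $C^2$ normally hyperbolic invariant manifold of a $C^1$ semiflow on a Banach space persists, as a nearby diffeomorphic invariant manifold, under sufficiently $C^1$-small perturbations of the semiflow. If there is no unstable direction, the new manifold attracts a fixed neighborhood exponentially.

In Eq. (14), $\nu$ multiplies a bounded operator, so the theorem applies for small $\nu>0$. It yields an attracting invariant circle $\mathcal C$ that avoids the origin. Each $R_\alpha\mathcal C$ is a compact invariant set in the attracted neighborhood, so it lies in $\mathcal C$. Hence $\mathcal C$ contains a symmetry orbit, and since both are circles, they coincide. The motion on $\mathcal C$ commutes with $R_\alpha$ and so has the form (18). Result 2 and Eq. (23) now apply.

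**Result 5.** *Let $P\ge0$, in two or three dimensions, and suppose that one block attains the maximum (24), as it always does for $k=\pm1$. There is an $h_1>h_0$ such that, for each $h\in(h_0,h_1)$ and all sufficiently small $\omega>0$, Eq. (2) has a smooth bound state with $Q>0$ and $L/Q=k/2$ that is orbitally stable. Every solution starting near it in $H^1\times L^2$ approaches its symmetry orbit exponentially.*

## 7: Discussion

The solutions above allow us to revisit the conclusions of Ref. [3].

First, the half-integer in Ref. [3] came from choosing a power law within an ansatz. Here it follows from Eq. (13), and it does not depend on the mass, damping, feedback strength or drive profile. The drive supplies angular momentum $k$ with every two units of charge, while damping removes $L$ and $Q$ at the same relative rate. *Thus an odd winding number fixes a half-integer ratio for every charged bound state.*

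Second, the field is single-valued, but its rotational symmetry satisfies $R_{2\pi}=-1$ and $R_{4\pi}=1$. The component in phase with the drive, $\mathrm{Re}(e^{-i(k\theta-\omega t)/2}\varphi)$, changes sign after one circuit of the axis. It must vanish somewhere on each such circuit, as it does on the domain walls of Ref. [12]. *Thus the $4\pi$ periodicity survives, and a smooth nodal set replaces the branch cut.*

Third, no partner is needed to make a state normalizable, and Eq. (2) contains no static potential well. *Thus the drive alone binds an isolated state of finite energy.*

Several limits should be kept in mind. Eq. (2) differs from the equation of Ref. [3] in its coupling and in its damping. Without damping, $L-kQ/2$ is conserved and is set by the initial data. As in Ref. [3], the half-integer is an expectation value: the eigenvalues of $-i\partial_\theta$ remain integers, and we make no claim about Fermi statistics. The closed form applies only to the linear planar problem. Result 4 omits marginal parameters, and we have proved stability only for slow driving near threshold.

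## Conclusion

A periodically driven Klein-Gordon field can carry half-integer orbital angular momentum per unit charge in a state that is smooth, single-valued and of finite energy. This holds with constant real mass and local nonlinear feedback, in both two and three dimensions, and for every odd winding number. All bound states obey the same exact relation between angular momentum and charge, and some of them are attractors. Whether stable rigid rotation persists far above threshold, or gives way to more complicated motion obeying the same relation, remains open.
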